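\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Rad}{\hat{\mathfrak{R}}_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Empirical entropy and aggregation of leaders:\\ a short proof of the oracle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the sharp oracle inequality of Rakhlin, Sridharan and Tsybakov for the aggregation-of-leaders estimator in regression with square loss. One two-sample symmetrization lemma, used twice, replaces local Rademacher theory and Talagrand's inequality for empirical processes. A symmetry argument then makes the remainder depend on the observed entropies only. Our bound contains one deviation term that is missing from the published statement, and an example with three constant functions shows that the statement is false without it. The rates of convergence are unaffected: under $\eps^{-p}$ growth of the empirical entropy we recover the excess risk $n^{-2/(2+p)}$ for $p<2$ and $n^{-1/p}$ for $p>2$, and the rate $n^{-2/(2+p)}$ for all $p$ in well-specified models.
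\end{abstract}

\section{Introduction}

Let $(X,Y)$ be a random pair in $\X\times[0,1]$ with unknown law $P$, and let $\F$ be a class of measurable functions from $\X$ to $[0,1]$. Put
\[
L(f)=\E(f(X)-Y)^2,\qquad L^*=\inf_{f\in\F}L(f),\qquad \eta(x)=\E[Y\mid X=x].
\]
From i.i.d.\ copies of $(X,Y)$ one wants to construct $\tilde f$ with small excess risk
\[
L(\tilde f)-L^*=\|\tilde f-\eta\|^2-\inf_{f\in\F}\|f-\eta\|^2,
\]
where $\|\cdot\|$ is the $L_2$ norm under the law of $X$. The best expected excess risk that can be guaranteed for all $P$ is the \emph{minimax regret}. Restricting to well-specified models, those with $\eta\in\F$, gives the \emph{minimax risk}.

Rakhlin, Sridharan and Tsybakov \cite{RST} bounded both quantities by means of one estimator. It cuts $\F$ into cells of small empirical diameter, computes a least squares estimator (a \emph{leader}) in each cell, and aggregates the leaders. Their main result, \cite[Theorem~1]{RST}, is a sharp oracle inequality for this estimator with a data-dependent remainder. Its proof relies on two theorems of local Rademacher theory, both built on Talagrand's inequality for empirical processes.

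We prove the oracle inequality from first principles, using three observations.
\begin{itemize}
\item Only the leader of one cell, the cell of a fixed near-minimizer of $L$, has to be controlled.
\item All the uniform estimates needed are comparisons of two \emph{samples}. They follow from a single lemma, proved by exchanging observations between the samples.
\item The complexity of a ghost sample may be assumed not to exceed that of the real sample. The price is a square root in the failure probability, which affects only constants.
\end{itemize}

The statement of \cite[Theorem~1]{RST} needs a correction. For cells of radius $\eps$ and confidence level $\delta$, its remainder lacks the term $\eps\sqrt{\log(1/\delta)/n}$, and without this term the inequality fails for some small $\delta$. We prove the theorem with this term added and under the original hypotheses. We also show that the term is necessary.

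Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:main} states the oracle inequality and the resulting rates. The example that forces the correction is in Section~\ref{sec:lower}. Earlier work is discussed in Section~\ref{sec:history}. Sections~\ref{sec:rates}--\ref{sec:lowerproof} contain the proofs; the oracle inequality is proved in Section~\ref{sec:proof}. Two classical facts about Rademacher sums are proved in the Appendix.

\section{Notation}\label{sec:notation}

Let $\Z=\X\times[0,1]$. For $S=(z_1,\dots,z_n)\in\Z^n$ and a function $g$ on $\Z$, write $P_Sg=n^{-1}\sum_i g(z_i)$ and $Pg=\E g(X,Y)$. Set $d_S(f,f')=(P_S(f-f')^2)^{1/2}$, and let $\cN_2(\F,s,S)$ be the least number of closed $d_S$-balls of radius $s$ that cover $\F$. This number equals $1$ for $s\ge1$. Define
\[
\cH_2(\F,s)=\sup_{S\in\Z^n}\log\cN_2(\F,s,S),\qquad
J(\rho,S)=\inf_{\alpha\ge0}\Big\{\alpha+\frac1{\sqrt n}\int_\alpha^\rho\sqrt{\log\cN_2(\F,s,S)}\,ds\Big\},
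\]
where the integral is zero if $\alpha>\rho$.

Throughout, $\sigma=(\sigma_1,\dots,\sigma_n)$ is a vector of independent uniform signs, and
\[
\Rad(\G,S)=\E_\sigma\sup_{g\in\G}\frac1n\sum_{i=1}^n\sigma_ig(z_i).
\]
Jensen's inequality and $\cosh x\le e^{x^2/2}$ give the usual bound for a finite class:
\begin{equation}\label{eq:finite}
\Rad(\G,S)\le b\sqrt{2\log|\G|/n}\qquad\text{if }P_Sg^2\le b^2\text{ for all }g\in\G .
\end{equation}

From now on $\G=\{(f-f')^2: f,f'\in\F\}$ and $\G[r,S]=\{g\in\G:P_Sg\le r\}$. Let $\phi_n(r)$ be a non-negative, non-decreasing upper bound on $\sup_S\Rad(\G[r,S],S)$ such that $\phi_n(r)/\sqrt r$ is non-increasing. As in \cite{RST}, a \emph{localization radius} $r^*$ is any upper bound on the largest solution of $\phi_n(r)=r$. We use only the following consequence of this definition:
\begin{equation}\label{eq:rstar}
\Rad(\G[r,S],S)\le\sqrt{r\,r^*}\qquad\text{for all }r>r^*,\ S\in\Z^n .
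\end{equation}

We keep the conventions of \cite{RST} that $n\ge5$, that empirical minimizers exist, and that all suprema and estimators are measurable. The constant $C$ may change from line to line.

\section{Main results}\label{sec:main}

Fix $\eps>0$ and let $S,S',S''$ be independent i.i.d.\ samples from $P$, each of size $n$. An \emph{aggregation-of-leaders} estimator $\tilde f$ is built in three steps.
\begin{enumerate}
\item Take an $\eps$-net of $\F$ for $d_S$, of size $N=\cN_2(\F,\eps,S)$, and assign each $f\in\F$ to a nearest point of the net. This partitions $\F$ into $N$ cells of $d_S$-diameter at most $2\eps$.
\item Let the leader $\hat f_i$ minimize $P_{S'}(f(x)-y)^2$ over the $i$th cell.
\item Using $S''$, form $\tilde f$ such that for every $\delta\in(0,1)$, conditionally on $(S,S')$, with probability at least $1-\delta$,
\begin{equation}\label{eq:agg}
L(\tilde f)\le\min_{i\le N}L(\hat f_i)+C_0\frac{\log(N/\delta)}n .
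\end{equation}
\end{enumerate}
Property \eqref{eq:agg} is part of the definition. The aggregates of \cite{Aud,LM,LR} satisfy it with an absolute constant $C_0$, and each of them is a convex combination of the leaders.

\begin{theorem}\label{thm:main}
Let $\tilde f$ be an aggregation-of-leaders estimator and let $r^*$ be a localization radius. For $0<\delta<1/2$ put
\[
\tau=\frac{\log(1/\delta)}n,\qquad \gamma=\sqrt{\eps^2+r^*+\tau}.
\]
There is a constant $C$, depending only on $C_0$, such that with probability at least $1-2\delta$,
\begin{equation}\label{eq:main}
L(\tilde f)\le L^*+C\Big(\frac{\log(\cN_2(\F,\eps,S)/\delta)}n+\gamma\sqrt\tau+J(C\gamma,S')\Big).
\end{equation}
Moreover, for each fixed $f_0\in\F$, with probability at least $1-\delta$,
\begin{equation}\label{eq:dist}
\min_{i\le N}\|\hat f_i-f_0\|\le C\gamma .
\end{equation}
\end{theorem}

\begin{remarks}
1. The remainder printed in \cite[Theorem~1]{RST} is a constant times
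\begin{equation}\label{eq:published}
\frac{\log(N/\delta)}n+\gamma_0\sqrt{r^*}+J(C\gamma_0,S'),\qquad \gamma_0^2=\gamma^2+\frac{\log\log n}n .
\end{equation}
We have $\gamma\le\gamma_0$ and
\[
\gamma\sqrt\tau\le\eps\sqrt\tau+r^*+2\tau\le\eps\sqrt\tau+\gamma_0\sqrt{r^*}+2\tau .
\]
Hence \eqref{eq:main} implies the published inequality with $\eps\sqrt\tau$ added to \eqref{eq:published}. The $\log\log n$ term is not needed.

2. The added term is absorbed in \eqref{eq:published} if $r^*\ge\tau$, since then $\eps\sqrt\tau\le\gamma_0\sqrt{r^*}$. It is also absorbed if $n\eps^2\le\log(N/\delta)$, since $\eps\sqrt\tau\le\eps^2+\tau$. In both cases we obtain the published inequality exactly as stated. Section~\ref{sec:lower} shows that the term cannot be removed in general.
\end{remarks}

In the applications, $\eps^2$ is no larger than the final rate, so the correction costs nothing.

\begin{theorem}\label{thm:poly}
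Suppose that $\cH_2(\F,s)\le As^{-p}$ for all $s>0$, where $A,p>0$, and take $\eps=n^{-1/(2+p)}$. The following bounds hold for every $P$, with $C$ depending only on $A$, $p$ and $C_0$.
\begin{enumerate}
\item[(i)] The expected excess risk satisfies
\[
\E L(\tilde f)-L^*\le C\begin{cases}n^{-2/(2+p)},&p<2,\\ n^{-1/2}\log n,&p=2,\\ n^{-1/p},&p>2.\end{cases}
\]
\item[(ii)] With $\Delta=\inf_{f\in\F}\|f-\eta\|$, we have $\E L(\tilde f)-L^*\le C(\eps^2+\eps\Delta)$. In particular, if $\eta\in\F$ then $\E\|\tilde f-\eta\|^2\le Cn^{-2/(2+p)}$ for every $p>0$.
\end{enumerate}
\end{theorem}

This contains Theorem~2 of \cite{RST}. Since $\eps\Delta\le\max(\eps^2,\Delta^2)$, it also contains their Theorem~5 on adaptation to the approximation error.

\begin{theorem}\label{thm:vc}
Suppose that $\cH_2(\F,s)\le v\log(A/s)$ for $0<s\le1$, where $A\ge e$ and $1\le v\le n$, and take $\eps=\sqrt{v/n}$. Then for every $P$, with $C$ depending only on $A$ and $C_0$,
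\[
\E L(\tilde f)-L^*\le C\,\frac vn\log\frac{en}v .
\]
\end{theorem}

This is the rate of \cite[Theorem~3]{RST}. We use $\eps=\sqrt{v/n}$ in place of their $n^{-1/2}$ so that $(\log N)/n$ has the required order.

\section{Lower bound}\label{sec:lower}

The added term is necessary even for a class of three functions.

\begin{theorem}\label{thm:lower}
Let $\F$ consist of the constant functions $0$, $1/4$ and $1$. Let $n>256$ be odd, $\eps=1/4$ and $\delta=e^{-8\sqrt n}/16$. There is a law $P$ under which every aggregation-of-leaders estimator that is a convex combination of the leaders satisfies
\[
\Prob\big(L(\tilde f)-L^*\ge n^{-1/4}/8\big)\ge4\delta .
\]
On the other hand, $r^*=3/n$ is a localization radius, and with this choice \eqref{eq:published} is $O(n^{-1/2})$.
\end{theorem}

Thus \cite[Theorem~1]{RST} does not hold as printed with any absolute constant. In this example $\eps\sqrt\tau\asymp n^{-1/4}$, so the added term has the right order.

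The omission comes from \cite[Lemma~11]{RST}. Its proof bounds the variance of the excess loss by twice the excess risk, which is not valid for non-convex classes. For the cell $\{0,1/4\}$ in our example, the variance is of order $1$ and the excess risk is of order $n^{-1/4}$.

\section{Historical remarks and comparison with previous work}\label{sec:history}

The estimator, the form of the oracle inequality and the rates are due to \cite{RST}. That paper builds on the aggregation of nets by Yang and Barron \cite{YB} and on a two-level method of Cesa-Bianchi and Lugosi \cite{CBL}. The idea of carrying the diameter of a cell from $S$ to $S'$ by means of $r^*$ is also from \cite{RST}.

There, the transfer passes through the population norm and uses a two-sided extension of a localization theorem of Bousquet \cite{Bou}. The leaders are controlled in all cells at once by a theorem of Bartlett, Bousquet and Mendelson \cite{BBM}, and the loss is split into a quadratic part and a cross term. The rates further use a bound on $r^*$ from \cite{SST}. None of these steps is needed below.

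Liang, Rakhlin and Sridharan \cite{LRS} gave another route to the rates of Theorem~\ref{thm:poly}(i), through offset Rademacher complexities and Audibert's star estimator. Their deviation bounds assume a lower isometry condition. Kanade, Rebeschini and Va\v{s}kevi\v{c}ius \cite{KRV} obtained exponential tails for estimators satisfying an offset condition, using an exponential Efron--Stein inequality. These works concern other estimators and do not give Theorem~\ref{thm:main}. We know of no earlier alternative proof of that theorem, and of no earlier mention of the correction.

Most of our ingredients are classical. Ghost samples and the exchange of observations go back to Vapnik and Chervonenkis \cite{VC}. Lemma~\ref{lem:transfer} combines them with peeling, and is close to the shifted symmetrization used by Zhivotovskiy and Hanneke \cite{ZH}. Lemma~\ref{lem:radius} is a one-scale covering argument in the style of \cite{Pol}, and Lemma~\ref{lem:chain} is Dudley's bound \cite{Dud} in the truncated form of \cite{SST}. Lemma~\ref{lem:conc} is the concentration inequality for Rademacher processes of Talagrand \cite{Tal88} and Ledoux \cite{Led}. Our proof of it goes through a form of Maurey's convex infimum convolution inequality \cite{Mau}, by an induction modelled on the usual proof of the contraction principle.

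Data-dependent remainders are usually obtained by showing that the empirical complexity itself concentrates \cite{BLM,BBM}. Step~3 in Section~\ref{sec:proof} avoids this. We have not seen that argument used for this purpose, although it resembles the bounds on products of two probabilities in \cite{Tal95}.

\section{Proofs of Theorems \ref{thm:poly} and \ref{thm:vc}}\label{sec:rates}

A cover at a single scale is enough to bound $r^*$.

\begin{lemma}\label{lem:radius}
For every $s>0$, the number $r^*=\big(8s+2\sqrt{\cH_2(\F,s)/n}\,\big)^2$ is a localization radius.
\end{lemma}

\begin{proof}
Fix $S$ and $r$, and cover $\F$ by at most $e^{\cH_2(\F,s)}$ balls of radius $s$. Group the pairs $(f,f')$ with $d_S^2(f,f')\le r$ according to the balls containing $f$ and $f'$, and choose one pair from each group. Let $w=f-f'$, and let $\bar w$ be the difference of the pair chosen from its group. Then $d_S(w,\bar w)\le4s$, so $P_S|w^2-\bar w^2|\le8s\sqrt r$ by the Cauchy--Schwarz inequality. There are at most $e^{2\cH_2(\F,s)}$ functions $\bar w^2$, and $P_S\bar w^4\le r$ for each. By \eqref{eq:finite}, $\Rad(\G[r,S],S)\le\sqrt{rr^*}$, and we take the right side as $\phi_n(r)$.
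\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
We have $\cH_2(\F,\eps)/n\le A\eps^2$. Lemma~\ref{lem:radius} with $s=\eps$ gives $r^*\le C\eps^2$, and hence $\eps^2\le\gamma^2\le C(\eps^2+\tau)$. The first two remainder terms in \eqref{eq:main} are at most $C\gamma^2$. For $p<2$, the choice $\alpha=0$ and the identity $n^{-1/2}=\eps^{1+p/2}$ give
\[
J(C\gamma,S')\le C\eps^{1+p/2}\gamma^{1-p/2}\le C\gamma^2 .
\]
For $p\ge2$, take $\alpha=n^{-1/p}$ and integrate up to $1$. This bounds $J$ by $Cn^{-1/p}$, with an extra factor $\log n$ if $p=2$; in this range $\eps^2\le n^{-1/p}$. Integrating the tail bound \eqref{eq:main} proves (i).

For (ii), choose $f_0\in\F$ with $\|f_0-\eta\|\le\Delta+1/n$. By \eqref{eq:agg} and \eqref{eq:dist}, with probability at least $1-2\delta$,
\[
L(\tilde f)-L^*\le(\Delta+C\gamma)^2-\Delta^2+C\gamma^2\le C(\eps^2+\eps\Delta)\log(1/\delta),
\]
where we used $1/n\le\eps^2$. Integrating the tail finishes the proof.
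\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vc}]
Put $w=\eps^2\log(A/\eps)$, so that $w\ge\eps^2\ge1/n$ and $\cH_2(\F,\eps)/n\le w$. Lemma~\ref{lem:radius} gives $r^*\le Cw$, and hence $\gamma^2\le C(w+\tau)$. Taking $\alpha=0$ and splitting the integral at $\eps$,
\[
J(C\gamma,S')\le\eps\int_0^\eps\sqrt{\log(A/s)}\,ds+C\gamma\sqrt w\le2w+C\gamma\sqrt w .
\]
The remainder in \eqref{eq:main} is therefore at most $C(w+\tau)$, and we integrate the tail.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $f_0\in\F$ and put $h_f=(f-f_0)^2$. For a family $g=(g_f)_{f\in\F}$ of functions on $\Z$, let
\[
R_g(\rho,S)=\Rad\big(\{g_f:\ P_Sh_f\le\rho^2\},S\big).
\]
We need two classical facts, both proved in the Appendix. Here $|\cdot|$ is the Euclidean norm.

\begin{lemma}\label{lem:conc}
Let $V\subset\R^n$ be non-empty with $|v|\le b$ on $V$, and let $W=\sup_{v\in V}\ip\sigma v$. Then $\Prob(W>\E W+2b\sqrt t)\le e^{-t}$ for all $t>0$.
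\end{lemma}

\begin{lemma}\label{lem:chain}
If $g_{f_0}=0$ and $|g_f-g_{f'}|\le|f-f'|$ pointwise for all $f,f'\in\F$, then $R_g(\rho,S)\le24J(\rho,S)$.
\end{lemma}

In the next two lemmas, $S=(z_i)$ and $T=(z_i')$ are independent i.i.d.\ samples of size $n$ from $P$. The first is the source of all our uniform estimates.

\begin{lemma}\label{lem:swap}
Suppose that $g_f^2\le h_f$ for all $f\in\F$, and let $\rho,t>0$. With probability at least $1-e^{-t}$, every $f\in\F$ with $P_Sh_f+P_Th_f\le\rho^2$ satisfies
\[
P_Tg_f-P_Sg_f\le R_g(\rho,S)+R_g(\rho,T)+3\rho\sqrt{t/n}.
\]
\end{lemma}

\begin{proof}
Let $B=\{f\in\F:P_Sh_f+P_Th_f\le\rho^2\}$ and $v_f=\frac1n\big(g_f(z_i')-g_f(z_i)\big)_{i\le n}$. Then $|v_f|^2\le2\rho^2/n$ on $B$, and
\[
M:=\E_\sigma\sup_{f\in B}\ip\sigma{v_f}\le R_g(\rho,S)+R_g(\rho,T).
\]
Exchange $z_i$ and $z_i'$ whenever $\sigma_i=-1$. This preserves the law of $(S,T)$, leaves $B$ and $M$ unchanged, and turns $P_Tg_f-P_Sg_f$ into $\ip\sigma{v_f}$. So $\sup_B(P_Tg_f-P_Sg_f)-M$ has the same law as $\sup_B\ip\sigma{v_f}-M$. Now apply Lemma~\ref{lem:conc} conditionally on $(S,T)$.
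\end{proof}

Applied to the functions $h_f$ themselves, the lemma carries distances from one sample to another.

\begin{lemma}\label{lem:transfer}
Let $t\ge1$ and $r=100(r^*+t/n)$. With probability at least $1-2e^{-t}$,
\[
P_Th_f\le3P_Sh_f+r\qquad\text{for all }f\in\F .
\]
\end{lemma}

\begin{proof}
For $k=1,2,\dots$, apply Lemma~\ref{lem:swap} with $g_f=h_f$, with $\rho^2=kr$, and with $kt$ in place of $t$. The failure probabilities sum to at most $2e^{-t}$. Outside these events, by \eqref{eq:rstar},
\[
P_Sh_f+P_Th_f\le kr\quad\Longrightarrow\quad P_Th_f-P_Sh_f\le2\sqrt{kr\,r^*}+3k\sqrt{rt/n}\le kr/2 .
\]
Given $f$, the least admissible $k$ satisfies $kr\le P_Sh_f+P_Th_f+r$. Substitute this and rearrange.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\hat f$ be the leader of the cell containing $f_0$, and put
\[
u_f(x,y)=\tfrac12\big[(f(x)-y)^2-(f_0(x)-y)^2\big].
\]
Then $u_{f_0}=0$ and $|u_f-u_{f'}|\le|f-f'|$, so $u_f^2\le h_f$. Write $\hat h=h_{\hat f}$ and $\hat u=u_{\hat f}$. All that we use about $\hat f$ is that it depends only on $(S,S')$ and that
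\begin{equation}\label{eq:leader}
P_S\hat h\le4\eps^2,\qquad P_{S'}\hat u\le0 .
\end{equation}
Set
\[
t=\log(14/\delta^2),\qquad \rho^2=24\eps^2+200(r^*+t/n),\qquad R(\cdot)=R_u(\rho,\cdot).
\]
Since $\delta<1/2$, we have $1\le t\le6\log(1/\delta)$ and $\rho\le35\gamma$. Let $(U,T)$ be an independent copy of $(S,S')$. The sample $T$ will be our ghost sample.

\medskip\noindent\emph{Step 1: from the data to the ghost sample.}
Apply Lemma~\ref{lem:transfer} to the pairs $(S,S')$ and $(S,T)$, and Lemma~\ref{lem:swap} with $g=u$ to the pair $(S',T)$. By \eqref{eq:leader}, with probability at least $1-5e^{-t}$,
\begin{equation}\label{eq:step1}
P_{S'}\hat h\le\rho^2/2,\qquad P_T\hat h\le\rho^2/2,\qquad P_T\hat u\le R(S')+R(T)+3\rho\sqrt{t/n}.
\end{equation}

\medskip\noindent\emph{Step 2: from the ghost sample to the population.}
For a single function $g$ with $|g|\le1$ and for $0<\lambda\le1$, we have $Pe^{-\lambda g}\le\exp(-\lambda Pg+\lambda^2Pg^2)$, because $e^x\le1+x+x^2$ for $x\le1$. By Markov's inequality, with probability at least $1-e^{-t}$,
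\[
Pg\le P_Tg+\lambda Pg^2+\frac t{\lambda n}.
\]
Conditionally on $(S,S')$, apply this to $g=\hat h$ with $\lambda=1/2$, and to $g=\hat u$ with $\lambda=\rho^{-1}\sqrt{t/n}$. Recall that $\hat h^2\le\hat h$ and $\hat u^2\le\hat h$. Together with \eqref{eq:step1}, this shows that on an event $\Omega$ of probability at least $1-7e^{-t}=1-\delta^2/2$,
\begin{gather}
P\hat h\le2P_T\hat h+4t/n\le2\rho^2,\label{eq:step2a}\\
P\hat u\le P_T\hat u+3\rho\sqrt{t/n}\le R(S')+R(T)+6\rho\sqrt{t/n}.\label{eq:step2b}
\end{gather}
Since $P\hat h=\|\hat f-f_0\|^2$, inequality \eqref{eq:step2a} proves \eqref{eq:dist}.

\medskip\noindent\emph{Step 3: removing the ghost sample.}
Consider the event
\[
E=\big\{P\hat u>2R(S')+6\rho\sqrt{t/n}\big\},
\]
which is determined by $(S,S')$. Let $E'$ be the corresponding event for the copy $(U,T)$. Then $\Prob(E\cap E')=\Prob(E)^2$. Exchanging $(S,S')$ with $(U,T)$ preserves $E\cap E'$, so at least half of its probability lies on $\{R(T)\le R(S')\}$. But by \eqref{eq:step2b}, the event $E\cap\{R(T)\le R(S')\}$ is disjoint from $\Omega$. Therefore
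\[
\tfrac12\Prob(E)^2\le\Prob(\Omega^c)\le\tfrac12\delta^2,
\]
that is, $\Prob(E)\le\delta$. Now $2P\hat u=L(\hat f)-L(f_0)$. By Lemma~\ref{lem:chain}, with probability at least $1-\delta$,
\[
L(\hat f)\le L(f_0)+96J(\rho,S')+12\rho\sqrt{t/n}.
\]
Take $f_0$ with $L(f_0)\le L^*+1/n$, use $\rho\le35\gamma$ and $t/n\le6\tau$, and combine with \eqref{eq:agg}. This gives \eqref{eq:main}.
\end{proof}

\section{Proof of the lower bound}\label{sec:lowerproof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For every sample $S$ we have $N=2$, and the cells are $\{0,1/4\}$ and $\{1\}$. Let $\kappa=n^{-1/4}<1/4$, and let $Y=\xi/4$, where $\xi$ is a Bernoulli variable with mean $1/2-\kappa$. Then $L(1/4)-L(0)=\kappa/8$.

Let $D$ be the event that $\xi=1$ for more than half of the observations in $S'$. On $D$ the leaders are $1/4$ and $1$, so $\tilde f\ge1/4\ge Y$. Hence $L(\tilde f)-L^*\ge\kappa/8$ on $D$. For fair coins, $D$ would have probability $1/2$. Changing measure and applying the Cauchy--Schwarz inequality, we get
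\[
\frac14\le\Prob(D)\Big(\frac{1/4}{1/2-\kappa}+\frac{1/4}{1/2+\kappa}\Big)^n=\Prob(D)(1-4\kappa^2)^{-n}\le\Prob(D)\,e^{8\sqrt n}.
\]
Thus $\Prob(D)\ge4\delta$.

The class $\G$ has four elements, so by \eqref{eq:finite} we may take $\phi_n(r)=\sqrt{3r/n}$ and $r^*=3/n$. Finally, $\log(N/\delta)=O(\sqrt n)$, $\gamma_0=O(1)$ and $J(\cdot,S')\le\sqrt{(\log3)/n}$. So each term of \eqref{eq:published} is $O(n^{-1/2})$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
We claim that for every finite non-empty $A\subset\R\times\R^n$,
\begin{equation}\label{eq:cube}
\E\exp\max_{(a,v)\in A}\big(a+\ip\sigma v-|v|^2\big)\le\exp\E\max_{(a,v)\in A}\big(a+\ip\sigma v\big).
\end{equation}
Let $n=1$, and let $m_\pm=a_\pm\pm v_\pm-v_\pm^2$ be the maxima on the left for $\sigma=\pm1$. Testing each maximizer with the opposite sign gives $2v_-\le m_+-m_-\le2v_+$. Hence the left side equals
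\[
e^{(m_++m_-)/2}\cosh\frac{m_+-m_-}2\le\exp\frac{m_++m_-+v_+^2+v_-^2}2=\exp\frac{(a_++v_+)+(a_--v_-)}2,
\]
which is at most the right side.

For $n>1$, write $v=(w,x)\in\R^{n-1}\times\R$ and $\sigma=(\sigma',\sigma_n)$, and let
\[
\bar A=\Big\{\Big(\frac{a+x+a'-x'}2,\frac{w+w'}2\Big):\ (a,w,x),(a',w',x')\in A\Big\}.
\]
Apply the case $n=1$ to $\sigma_n$ with $\sigma'$ fixed, and use the convexity of $|\cdot|^2$. The left side of \eqref{eq:cube} is then at most
\[
\E\exp\max_{(\bar a,\bar w)\in\bar A}\big(\bar a+\ip{\sigma'}{\bar w}-|\bar w|^2\big).
\]
By induction this is at most $\exp\E\max_{\bar A}(\bar a+\ip{\sigma'}{\bar w})$, which equals the right side of \eqref{eq:cube}.

Taking $A=\{0\}\times\lambda V$ gives $\E e^{\lambda(W-\E W)}\le e^{\lambda^2b^2}$ for finite $V$ and $\lambda>0$. The same holds for general $V$ by approximation, since $\sigma$ takes finitely many values. Markov's inequality with $\lambda=\sqrt t/b$ completes the proof.
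\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Let $B=\{f\in\F:d_S(f,f_0)\le\rho\}$, $s_j=2^{-j}\rho$ and $N_j=\cN_2(\F,s_j,S)$. Put $\pi_0f=f_0$. For $j\ge1$, take a minimal $s_j$-cover of $\F$ and choose one point of $B$ in each ball that meets $B$. This gives a map $\pi_j:B\to B$ with at most $N_j$ values and $d_S(f,\pi_jf)\le2s_j$. For $m\ge0$ and $f\in B$, write
\[
g_f=(g_f-g_{\pi_mf})+\sum_{j=1}^m(g_{\pi_jf}-g_{\pi_{j-1}f}).
\]
The $j$th summand ranges over at most $N_j^2$ functions, each of empirical $L_2$ norm at most $6s_j$. By \eqref{eq:finite},
\[
R_g(\rho,S)\le2s_m+12\sum_{j=1}^ms_j\sqrt{\frac{\log N_j}n}\le2s_m+\frac{24}{\sqrt n}\int_{s_{m+1}}^{s_1}\sqrt{\log\cN_2(\F,s,S)}\,ds .
\]
For $0<\alpha\le\rho/2$, choose $m$ with $\alpha\le s_{m+1}<2\alpha$, so that $2s_m\le8\alpha$. For $\alpha>\rho/2$, choose $m=0$. The case $\alpha=0$ follows by letting $\alpha\downarrow0$.
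\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Aud} Audibert, J.-Y. (2007). Progressive mixture rules are deviation suboptimal. In \emph{Advances in Neural Information Processing Systems} \textbf{20} 41--48.

\bibitem{BBM} Bartlett, P.L., Bousquet, O. and Mendelson, S. (2005). Local Rademacher complexities. \emph{Ann. Statist.} \textbf{33} 1497--1537.

\bibitem{BLM} Boucheron, S., Lugosi, G. and Massart, P. (2000). A sharp concentration inequality with applications. \emph{Random Structures Algorithms} \textbf{16} 277--292.

\bibitem{Bou} Bousquet, O. (2002). Concentration inequalities and empirical processes theory applied to the analysis of learning algorithms. Ph.D. thesis, \'Ecole Polytechnique.

\bibitem{CBL} Cesa-Bianchi, N. and Lugosi, G. (2001). Worst-case bounds for the logarithmic loss of predictors. \emph{Mach. Learn.} \textbf{43} 247--264.

\bibitem{Dud} Dudley, R.M. (1967). The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. \emph{J. Funct. Anal.} \textbf{1} 290--330.

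\bibitem{KRV} Kanade, V., Rebeschini, P. and Va\v{s}kevi\v{c}ius, T. (2024). Exponential tail local Rademacher complexity risk bounds without the Bernstein condition. \emph{J. Mach. Learn. Res.} \textbf{25} 1--43.

\bibitem{LM} Lecu\'e, G. and Mendelson, S. (2009). Aggregation via empirical risk minimization. \emph{Probab. Theory Related Fields} \textbf{145} 591--613.

\bibitem{LR} Lecu\'e, G. and Rigollet, P. (2014). Optimal learning with $Q$-aggregation. \emph{Ann. Statist.} \textbf{42} 211--224.

\bibitem{Led} Ledoux, M. (1997). On Talagrand's deviation inequalities for product measures. \emph{ESAIM Probab. Stat.} \textbf{1} 63--87.

\bibitem{LRS} Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. In \emph{Conference on Learning Theory} 1260--1285.

\bibitem{Mau} Maurey, B. (1991). Some deviation inequalities. \emph{Geom. Funct. Anal.} \textbf{1} 188--197.

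\bibitem{Pol} Pollard, D. (1984). \emph{Convergence of Stochastic Processes}. New York: Springer.

\bibitem{RST} Rakhlin, A., Sridharan, K. and Tsybakov, A.B. (2017). Empirical entropy, minimax regret and minimax risk. \emph{Bernoulli} \textbf{23} 789--824. arXiv:1308.1147.

\bibitem{SST} Srebro, N., Sridharan, K. and Tewari, A. (2010). Smoothness, low noise and fast rates. In \emph{Advances in Neural Information Processing Systems} \textbf{23}.

\bibitem{Tal88} Talagrand, M. (1988). An isoperimetric theorem on the cube and the Kintchine--Kahane inequalities. \emph{Proc. Amer. Math. Soc.} \textbf{104} 905--909.

\bibitem{Tal95} Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{81} 73--205.

\bibitem{VC} Vapnik, V.N. and Chervonenkis, A.Ya. (1971). On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.} \textbf{16} 264--280.

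\bibitem{YB} Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} \textbf{27} 1564--1599.

\bibitem{ZH} Zhivotovskiy, N. and Hanneke, S. (2018). Localization of VC classes: beyond local Rademacher complexities. \emph{Theoret. Comput. Sci.} \textbf{742} 27--49.

\end{thebibliography}

\end{document}
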